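\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hydroelastic solitary waves on water of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
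We prove that solitary waves exist beneath a thin ice sheet, described by the Cosserat model, for every flexural rigidity and every depth, including infinite depth. The waves minimise the energy $\cE$ at fixed impulse $\cI=2\mu$, where $\mu$ ranges over a non-empty open set, and the set of minimisers is conditionally energetically stable. Earlier results concern small waves and require the associated nonlinear Schr\"odinger equation to be focussing. In the defocussing regime we show that there are no minimisers for small $\mu$, and that they appear above a positive threshold. The smallness assumption is replaced by an exact identity for the potential energy, which prevents the sheet from touching itself or the bottom.
\end{abstract}

\section{Introduction}

\subsection{The hydrodynamic problem}

We study steady, two-dimensional, irrotational motion of a perfect fluid covered by an ice sheet, using the model of Plotnikov and Toland \cite{PT}. Units are chosen so that the flexural rigidity, the density of the fluid and the acceleration due to gravity are equal to one. The only remaining parameter is the depth $d\in(0,\infty]$; the parameter $\gamma$ of Groves, Hewer and Wahl\'en \cite{GHW} is $d^{-4}$.

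Since large waves may overhang, we parametrise the sheet by arclength. A \emph{profile} is a curve $\Gamma\colon s\mapsto z(s)=(x(s),y(s))$ with
\[
z_s=(\cos\theta,\sin\theta),\qquad \theta\in H^1(\R),\qquad y\in L^2(\R),\qquad x(0)=0 .
\]
The flat profile is denoted by $0$, and by a \emph{graph} we mean a profile of the form $y=\eta(x)$ with $\eta\in H^2(\R)$. If $\Gamma$ is simple and lies above the bottom $\{y=-d\}$, the fluid occupies the region $\Omega$ between them. A \emph{solitary wave} with speed $\nu$ is a smooth solution of
\begin{align}
&\phi_{xx}+\phi_{yy}=0 &&\text{in }\Omega,\label{e1}\\
&\phi_y=0 &&\text{on }\{y=-d\},\label{e2}\\
&\partial_n(\phi+\nu x)=0 &&\text{on }\Gamma,\label{e3}\\
&\nu\phi_x+\tfrac12|\nabla\phi|^2+y+\theta_{sss}+\tfrac12\theta_s^3=0 &&\text{on }\Gamma\label{e4}
\end{align}
with $\Gamma\neq0$ and $\nabla\phi\in L^2(\Omega)$. Here $n=(-\sin\theta,\cos\theta)$, and all conditions at the bottom are omitted when $d=\infty$. For graphs these are the travelling-wave equations of \cite{GHW}.

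The bending energy, gravitational energy and excess length of a profile are
\[
\cB=\frac12\int_\R\theta_s^2\dd s,\qquad \cG=\frac12\int_\R y^2\cos\theta\dd s,\qquad \Delta=\int_\R(1-\cos\theta)\dd s,
\]
and we write $\cK=\cB+\cG$. A \emph{state} is a pair $(\Gamma,\phi)$ which satisfies \eqref{e1}, \eqref{e2} and $\nabla\phi\in L^2(\Omega)$. Its energy and impulse are
\[
\cE(\Gamma,\phi)=\cK(\Gamma)+\frac12\int_\Omega|\nabla\phi|^2,\qquad
\cI(\Gamma,\phi)=\int_\Omega\nabla\phi\cdot\nabla^\perp\psi_\Gamma .
\]
Here $\nabla^\perp=(-\partial_y,\partial_x)$, and $\psi_\Gamma$ minimises the Dirichlet integral among functions which equal $y$ on $\Gamma$ and vanish on the bottom; thus $\cI$ is the weak form of $\int_\Gamma\phi\dd y$. We measure the distance between two states by
\[
\|\theta-\tilde\theta\|_1+\|y-\tilde y\|_0+\|\nabla\phi-\nabla\tilde\phi\|_{L^2(\R^2)},
\]
where $\|\cdot\|_r$ is the norm of $H^r(\R)$ and velocities are extended by zero. A state is \emph{translated} by moving the origin of arclength and shifting horizontally to restore $x(0)=0$.

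Groves, Hewer and Wahl\'en \cite{GHW} minimised $\cE$ subject to $\cI=2\mu$ over graphs in a ball of $H^2(\R)$, following the approach of Buffoni \cite{Bu} and Groves and Wahl\'en \cite{GW} to gravity-capillary waves. They proved that minimisers exist, and that minimising sequences are precompact up to translations, if $\mu$ is small and $\gamma$ is sufficiently large. Ahmad and Groves \cite{AG} later constructed small solitary waves by spatial dynamics. Both theories require finite depth and a focussing nonlinear Schr\"odinger equation. In deep water that equation is defocussing. Solitary waves of finite amplitude have nevertheless been computed there by Guyenne and P\u ar\u au \cite{GP} (see also \cite{MVW}), but to our knowledge their existence has not been proved; the large-amplitude theories in \cite{AAS,BT} concern periodic waves.

We remove the restriction on the depth. In place of a ball we use the explicit set
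\[
U=\{\Gamma:\ \Delta<4\sqrt2,\ \cK<E_d\},\qquad
E_d=\min\Big\{7.4,\ \tfrac13\big(8^{3/2}-(8-d^2)_+^{3/2}\big)\Big\}.
\]
We show below that its members are simple curves lying above the bottom, and that it contains every graph with $\cK<E_d$. Let $c_\mu$ be the infimum of $\cE$ over the states with $\Gamma\in U$ and $\cI=2\mu$, and let $D_\mu$ be the set of minimisers. Denote the least speed of linear waves by $\nu_0$ (see Section~\ref{s:heur}).

\begin{theorem}\label{t:main}
For every $d\in(0,\infty]$ the set
\[
M=\{\mu>0:\ c_\mu<\min(2\nu_0\mu,E_d)\}
\]
is a non-empty interval $(\mu_*,\mu^*)$. There is an open set $O\subseteq M$ with $\inf O=\mu_*$ such that the following statements hold.
\begin{enumerate}
\item For $\mu\in O$ the set $D_\mu$ is non-empty and consists of solitary waves with speeds in $(0,\nu_0)$. No state with impulse $2\mu$ whose profile is a graph, of whatever size, has less energy.
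\item For $\mu\in O$ every minimising sequence has a subsequence which converges, after translations, to an element of $D_\mu$.
\item For every $\mu\in M$ the profiles of a minimising sequence converge locally uniformly, up to subsequences and translations, to the profile of a solitary wave in $D_{\mu'}$ for some $\mu'\in(0,\mu]$.
\item For $0<\mu\le\mu_*$ one has $c_\mu=2\nu_0\mu$, and there is a minimising sequence whose amplitude tends to zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:graph}
For every $d\in(0,\infty]$ there is a solitary wave with speed in $(0,\nu_0)$ whose profile is a graph.
\end{theorem}

\begin{remark}[conditional energetic stability]
Let $\mu\in O$ and $\varepsilon>0$. There exists $\delta>0$ such that a continuous path of states which conserves $\cE$ and $\cI$, and starts within distance $\delta$ of $D_\mu$, stays within distance $\varepsilon$ of $D_\mu$ (modulo translations). Indeed, the path cannot leave $U$, because $\cK\le\cE<E_d$ and $\Delta<5.1$ in $U$ (Lemma~\ref{l:geom}). A sequence of counterexamples would therefore contradict Theorem~\ref{t:main}(ii), once the potentials are multiplied by factors tending to one to make $\cI=2\mu$.
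\end{remark}

\begin{remark}
Two questions are left open. We do not know whether $O$ is the whole of $M$. We also do not prove that the minimisers are graphs in deep water, where Theorem~\ref{t:graph} is obtained from a different variational principle.
\end{remark}

\subsection{Heuristics}\label{s:heur}

Linear waves with wavenumber $k$ have squared speed $(1+k^4)/f(k)$, where $f(k)=|k|\coth(d|k|)$, or $f(k)=|k|$ if $d=\infty$. The minimum $\nu_0^2$ of this quotient is attained at some $k_0>0$. The partial fraction expansion of $\coth$ shows that $f$ is a concave function of $k^2$, so that
\begin{equation}\label{e:g}
(k^2-k_0^2)^2\le g(k):=1+k^4-\nu_0^2f(k)\lesssim(k^2-k_0^2)^2 .
\end{equation}
Small wave packets with wavenumber $k_0$ are governed by a cubic Schr\"odinger equation, which is focussing if $\Lambda:=\frac12A_3+A_4$ is negative and defocussing if it is positive \cite{GHW,MW}. Writing $f_j=f(jk_0)$, one has
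\begin{gather*}
A_3=-\frac{2\nu_0^4\alpha_0^2}{3g(0)}-\frac{\nu_0^4\alpha_2^2}{3g(2k_0)},\qquad
A_4=-\tfrac5{12}k_0^6-\nu_0^2\big(\tfrac16f_1^2(f_2+2f_0)-\tfrac12k_0^2f_1\big),\\
\alpha_0=f_0f_1+\tfrac12f_1^2-\tfrac12k_0^2,\qquad \alpha_2=f_1f_2+\tfrac12f_1^2-\tfrac32k_0^2 .
\end{gather*}
According to the numerics in \cite{GHW}, $\Lambda$ changes sign at $\gamma\approx3.37\times10^{-10}$, that is at $d\approx233.4$.

A widely dispersed wave packet with impulse $2\mu$ has energy close to $2\nu_0\mu$. When $\Lambda>0$, concentrating a small packet raises its energy, so that no small minimisers are expected. For $d=\infty$, however, the coefficient $\Lambda=k_0^2/396$ is very small, and effects of higher order may prevail at moderate amplitude. The next theorem confirms this picture. It shows in particular that the result of \cite{GHW} cannot be extended to all $\gamma$ with $\mu$ small.

\begin{theorem}\label{t:thr}
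If $d\le233$, then $\mu_*=0$. If $234\le d\le\infty$, then $0<\mu_*<2.3$ and $\mu^*>2.79$, and $D_\mu$ is empty for all sufficiently small $\mu$.
\end{theorem}

\section{The constrained minimisation problem}

We first eliminate $\phi$, as in \cite{Bu,GHW,GW}. Put $\cL(\Gamma)=\frac12\int_\Omega|\nabla\psi_\Gamma|^2$. If $\cI(\Gamma,\phi)=2\mu$, then
\begin{equation}\label{e:red}
\cE(\Gamma,\phi)=\cJ_\mu(\Gamma)+\frac12\int_\Omega|\nabla\phi-\nu\nabla^\perp\psi_\Gamma|^2,\qquad
\cJ_\mu=\cK+\frac{\mu^2}{\cL},\qquad \nu=\frac{\mu}{\cL(\Gamma)} .
\end{equation}
Choosing $\phi$ to be a harmonic conjugate of $\nu\psi_\Gamma$, we see that $c_\mu$ is the infimum of $\cJ_\mu$ over $U\setminus\{0\}$.

For $E<E_d$ we write $U_E=\{\Gamma\in U:\cK\le E\}$. Implicit constants may depend upon $d$ and $E$.

\subsection{The potential energy}

Given a profile, define
\[
S=\sin\tfrac\theta2,\quad C=\cos\tfrac\theta2,\quad p=\theta_s+yC,\quad \rho=8C-y^2,\quad \sigma(s)=\int_{-\infty}^s2S^2,
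\]
and let $\Pi(\Delta)=2\Delta-\Delta^3/48$. This is the energy of the explicit folds of a compressed floating sheet found by Diamant and Witten \cite{DW}. The following identity shows that it is a lower bound for every profile.

\begin{lemma}\label{l:id}
Every profile satisfies
\begin{align}
\cK&=\frac12\int_\R(p^2+\rho S^2)\dd s\label{e:id1}\\
&=\Pi(\Delta)+\frac12\int_\R q^2\dd s,\qquad q=p-(\tfrac12\Delta-\sigma)S .\label{e:id2}
\end{align}
\end{lemma}

\begin{proof}
Since $y_s=2SC$, an integration by parts gives $\int2yC\theta_s=-8\int S^2C$. Hence
\begin{equation}\label{e:id0}
\int_\R(\theta_s^2+y^2C^2)\dd s=\int_\R(p^2+8S^2C)\dd s,
\end{equation}
and subtracting $\int y^2S^2$ yields \eqref{e:id1}. Next note that $\rho_s=-4pS$, that $\rho\to8$ as $s\to\pm\infty$, and that $\sigma(\infty)=\Delta$. Therefore
\[
-\int pS(\tfrac12\Delta-\sigma)=\frac12\int(\rho-8)S^2=\frac12\int\rho S^2-2\Delta,\qquad
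\frac12\int S^2(\tfrac12\Delta-\sigma)^2=\frac{\Delta^3}{48},
\]
and \eqref{e:id2} follows by expanding $q^2$.
\end{proof}

\begin{lemma}\label{l:geom}
The following statements hold uniformly over $U_E$.
\begin{enumerate}
\item One has $\Delta<5.1$ and $\rho\ge(8^{3/2}-3\cK)^{2/3}$. In particular $\pi-|\theta|$ and $d-|y|$ are bounded away from zero, and $\Gamma$ is a graph if $\cK\le3.05$.
\item One has $\|\theta\|_1^2+\|y\|_2^2\lesssim\cK$. Under weak convergence of $(\theta,y)$ in $H^1\times H^2$ the set $U_E$ is closed and $\cK$ is lower semicontinuous.
\item One has $|z(s)-z(t)|\gtrsim|s-t|$ for all $s,t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Pi$ increases on $[0,4\sqrt2]$ and $\Pi(5.1)>7.4$, so that $\Delta<5.1$ by \eqref{e:id2}. The function $8-\rho-\sigma(\Delta-\sigma)$ vanishes at $\pm\infty$ and has derivative $4Sq$. Its modulus is thus at most $2\int|Sq|\le2(\Delta(\cK-\Pi(\Delta)))^{1/2}$. If $\rho$ vanished somewhere, we would obtain
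\[
\cK\ge\Pi(\Delta)+\frac{(8-\Delta^2/4)^2}{4\Delta}=\frac{16}\Delta+\Delta-\frac{\Delta^3}{192}\ge\frac{16\sqrt2}3>7.4,
\]
because the third expression has derivative $-(4/\Delta-\Delta/8)^2$ and $\Delta<4\sqrt2$. Hence $\rho>0$, and \eqref{e:id1} gives
\[
\cK\ge\int|pS|\rho^{1/2}=\frac16\int|(\rho^{3/2})_s|\ge\frac13\big(8^{3/2}-\inf\rho^{3/2}\big).
\]
The remaining assertions follow from $\rho\le8C$, $\rho\le8-y^2$ and $8^{3/2}-9.15>(4\sqrt2)^{3/2}$.

(ii) Since $\rho$ and $C$ are bounded away from zero, \eqref{e:id1} controls $\|p\|_0$ and $\|\theta\|_0$, and then \eqref{e:id0} controls $\|\theta_s\|_0$ and $\|y\|_0$. Both $\Delta$ and the right-hand side of \eqref{e:id1} are lower semicontinuous, and $5.1<4\sqrt2$.

(iii) We first show that $\Gamma$ is simple. Suppose that $z(a)=z(b)$ with $a<b$. We claim that
\begin{equation}\label{e:loop}
\cB\Delta\ge28 .
\end{equation}
The product is invariant under dilations, so we may assume that $\cB=\Delta$ and prove that $\cB+\Delta\ge10.6$.

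Let $[\alpha-\omega,\alpha+\omega]\subset(-\pi,\pi)$ be the range of $\theta$ on $[a,b]$. Since $\int_a^b\e^{\ii\theta}=0$, we have $\frac\pi2<\omega<\pi$. Put $\lambda=-1/\cos\omega>1$ and $w(t)=(2+2\lambda\cos t)^{1/2}$ for $|t|\le\omega$. Then $\int_a^b(1-\cos\theta)=b-a=\frac12\int_a^bw(\theta-\alpha)^2$, so that
\[
\cB+\Delta\ge\int_a^bw(\theta-\alpha)|\theta_s|\dd s+\int_{\R\setminus[a,b]}2|S||\theta_s|\dd s .
\]
Every non-zero value in $(\alpha-\omega,\alpha+\omega)$ is taken by $\theta$ at least twice, and at least once in $[a,b]$. The area formula therefore yields
\begin{align*}
\cB+\Delta&\ge\int_{-\omega}^\omega w+\int_{-\omega}^\omega\min\big\{w(t),2|\sin\tfrac12(t+\alpha)|\big\}\dd t\\
&\ge\int_{-\omega}^\omega w+\int_{-\omega}^\omega\min\{w,\sqrt2\}-\int_{-\pi}^\pi\big(\sqrt2-2|\sin\tfrac12t|\big)_+\dd t\\
&=2\int_0^{\pi/2}w+4\int_{\pi/2}^\omega w+8-4\sqrt2 .
\end{align*}
On $[0,\frac\pi2]$ we use the inequality $w(t)\ge\sqrt2\,(1+(\sqrt{1+\lambda}-1)\cos t)$, which follows from concavity. On $[\frac\pi2,\omega]$ the substitution $u=-\cos t$ shows that the integral is at least $2\sqrt2/(3\lambda)$. Since $\sqrt{1+\lambda}+4/(3\lambda)>2.35$ for $\lambda>1$, we find that
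\[
\cB+\Delta\ge2\sqrt2\,(\tfrac\pi2+1.35)+8-4\sqrt2>10.6,
\]
which proves \eqref{e:loop}.

A dilation by the factor $r$ multiplies $\cB$, $\cG$, $\Delta$ by $r^{-1}$, $r^3$, $r$. Applying the inequality $\cK\ge\Pi(\Delta)$ to the dilated profile with $r^2=\cB/\Delta$ gives $\cG\ge\Delta^2/\cB-\Delta^3/48$. Because $\cB\ge28/\Delta>\Delta$, it follows that
\[
\cK\ge\cB+\frac{\Delta^2}{\cB}-\frac{\Delta^3}{48}\ge\frac{28}\Delta+\frac{5\Delta^3}{336}\ge\frac43\,980^{1/4}>7.4,
\]
a contradiction.

Finally, suppose that $|z_m(s_m)-z_m(t_m)|/|s_m-t_m|\to0$ along a sequence in $U_E$. The differences $|s_m-t_m|$ are bounded, since $|z(s)-z(t)|\ge|s-t|-\Delta$. They are bounded away from zero, since the functions $\theta_m$ are uniformly H\"older continuous. After translations a weak limit belongs to $U_E$ and has a double point, which is impossible.
\end{proof}

The number $7.4$ is close to the best possible here: the symmetric fold in \cite{DW} touches itself when $\Delta\approx5.6$ and $\cK\approx7.54$.

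\begin{lemma}\label{l:graph}
Every graph with $\cK<E_d$ belongs to $U$.
\end{lemma}

\begin{proof}
Let $H(\theta)=\int_0^\theta\sqrt{\cos t}\dd t$. On $[0,\frac\pi2]$ the function $H$ is concave, $\tan\frac\theta2$ is convex, and $H(\frac\pi2)=1.198\ldots$. Hence $H(\theta)\sin\theta\ge1.19(1-\cos\theta)$ for $|\theta|\le\frac\pi2$, and
\[
1.19\,\Delta\le\int H(\theta)y_s\dd s=-\int y\sqrt{\cos\theta}\;\theta_s\dd s\le\cK<7.4 .
\]
Thus $\Delta<6.22$. Since $\Pi>7.4$ on $[4\sqrt2,6.22]$, identity \eqref{e:id2} shows that $\Delta<4\sqrt2$.
\end{proof}

\subsection{The kinetic energy}

\begin{lemma}\label{l:L}
The following statements hold for profiles in $U_E$.
\begin{enumerate}
\item One has $\cL\lesssim\cK$.
\item Let $\delta(\Gamma,\tilde\Gamma)=\|\theta-\tilde\theta\|_\infty+\|y-\tilde y\|_1$. Then $|\cL(\Gamma)-\cL(\tilde\Gamma)|\lesssim\delta(\Gamma,\tilde\Gamma)$, and $\delta(\Gamma_m,\Gamma)\to0$ implies that $\nabla\psi_{\Gamma_m}\to\nabla\psi_\Gamma$ in $L^2(\R^2)$.
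\item As $\varepsilon=\|\theta\|_\infty+\|y\|_\infty\to0$,
\[
2\cK=(1+O(\varepsilon))\int(1+k^4)|\hat y|^2\dd k,\qquad 2\cL=(1+O(\varepsilon))\int f(k)|\hat y|^2\dd k .
\]
In particular $\cK\ge(1-O(\varepsilon))\nu_0^2\cL$ and $\cJ_\mu\ge(1-O(\varepsilon))2\nu_0\mu$.
\item Suppose that $R$ is large and $y=0$ for $R\le|s|\le R^2$. Let $\Gamma^{(1)}$ be obtained from $\Gamma$ by flattening the part $|s|>R$, and $\Gamma^{(2)}$ by replacing the arc $|s|<R$ with its chord. Then $\Gamma^{(1)},\Gamma^{(2)}\in U_E$ and
\[
\cK(\Gamma)=\cK(\Gamma^{(1)})+\cK(\Gamma^{(2)}),\qquad \cL(\Gamma)=\cL(\Gamma^{(1)})+\cL(\Gamma^{(2)})+O(1/\log R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in H^1(\R)$ let $[u]_\Gamma$ be the least value of $\|\nabla\psi\|_{L^2(\Omega)}$ among functions with $\psi(z(s))=u(s)$ which vanish on the bottom. This is a seminorm, and $2\cL=[y]_\Gamma^2$. By Lemma~\ref{l:geom} there is a fixed radius such that every disc of this radius centred on $\Gamma$ misses the bottom and meets $\Gamma$ in a Lipschitz graph, with slope at most one, over the tangent at its centre. A partition of unity therefore gives $[u]_\Gamma\lesssim\|u\|_1$, and (i) follows.

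Suppose that $\varepsilon=\|\theta-\tilde\theta\|_\infty+\|y-\tilde y\|_\infty$ is small. By Lemma~\ref{l:geom}(iii) the map $V(z(s))=\tilde z(s)-z(s)$ has Lipschitz constant $O(\varepsilon)$ on $\Gamma$. Define its second component to be zero on the bottom, and extend both components to $\R^2$ with Lipschitz constant $O(\varepsilon)$. Then $\Phi=\mathrm{id}+V$ is a bi-Lipschitz map of the plane which takes $\Omega$ onto $\tilde\Omega$, whence
\[
[u]_{\tilde\Gamma}=(1+O(\varepsilon))[u]_\Gamma .
\]
This proves the estimate in (ii). It also proves (iii), because $[u]_0^2=\int f|\hat u|^2$ and $y_{ss}=\theta_s\cos\theta$.

If $\delta(\Gamma_m,\Gamma)\to0$, then the functions $\psi_{\Gamma_m}\circ\Phi_m$, corrected by small extensions of $y-y_m$, form a minimising sequence for $[y]_\Gamma$. Their gradients therefore converge to $\nabla\psi_\Gamma$ in $L^2(\Omega)$. Since $\Phi_m\to\mathrm{id}$ locally uniformly and $D\Phi_m\to I$ in $L^\infty$, the second part of (ii) follows.

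In (iv) both $\cK$ and $\Delta$ are additive, and $\cK(\Gamma^{(j)})\ge\Pi(\Delta(\Gamma^{(j)}))\ge0$, so that $\Gamma^{(j)}\in U_E$. The domain $\Omega$ agrees with $\Omega^{(1)}$ in $\{|z|<\frac12R^2\}$ and with $\Omega^{(2)}$ in $\{|z|>2R\}$. Extend the three minimisers $\psi$, $\psi^{(1)}$, $\psi^{(2)}$ by zero below the bottom. There is a half-annulus $\{r<|z|<2r,\ y<0\}$ with $2R\le r\le\frac14R^2$ on which their Dirichlet integrals are $O(1/\log R)$. They vanish on its straight sides, so by Poincar\'e's inequality the same bound holds for $r^{-2}$ times the integrals of their squares.

Let $\chi$ be a radial cut-off function which falls from $1$ to $0$ across this annulus, with $|\nabla\chi|\lesssim r^{-1}$. Using $\chi\psi^{(1)}+(1-\chi)\psi^{(2)}$ as a competitor for $\Gamma$ gives one inequality. Using $\chi\psi$ and $(1-\chi)\psi$ as competitors for $\Gamma^{(1)}$ and $\Gamma^{(2)}$ gives the other.
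\end{proof}

We use the concentration-compactness principle of Lions \cite{Li} in the following form.

\begin{proposition}\label{p:split}
Let $\{\Gamma_m\}\subseteq U_E$ and suppose that $\|\theta_m\|_\infty+\|y_m\|_\infty\not\to0$. Up to subsequences and translations, $\Gamma_m$ converges weakly and locally uniformly to some $\Gamma\in U_E\setminus\{0\}$, and there are $\Gamma_m'\in U$ with
\[
\cK(\Gamma_m)\ge\cK(\Gamma)+\cK(\Gamma_m')+o(1),\qquad \cL(\Gamma_m)=\cL(\Gamma)+\cL(\Gamma_m')+o(1).
\]
\end{proposition}

\begin{proof}
Translate so that $|\theta_m(0)|+|y_m(0)|\gtrsim1$, and extract a weak limit $\Gamma\neq0$ using Lemma~\ref{l:geom}(ii). Choose $R_m\to\infty$ so slowly that, on $(-R_m,R_m)$, one has $\theta_m-\theta\to0$ in $L^\infty$ and $y_m-y\to0$ in $H^1$. By the pigeonhole principle we may also arrange that
\[
\int_{R_m-1<|s|<R_m^2+1}(\theta_{ms}^2+\theta_m^2+y_m^2)\dd s\to0 .
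\]
In this region multiply $y_m$ by a cut-off function which vanishes for $R_m\le|s|\le R_m^2$, and redefine $\theta_m$ as $\arcsin y_{ms}$. This changes $(\theta_m,y_m)$ by $o(1)$ in $H^1\times H^2$. The new profiles therefore lie in $U_{E'}$ for some $E'<E_d$, and $\cK$, $\cL$ change by $o(1)$.

Now apply Lemma~\ref{l:L}(iv) and put $\Gamma_m'=\Gamma_m^{(2)}$. Since $\delta(\Gamma_m^{(1)},\Gamma)\to0$, we have $\cL(\Gamma_m^{(1)})\to\cL(\Gamma)$ and $\liminf\cK(\Gamma_m^{(1)})\ge\cK(\Gamma)$.
\end{proof}

\begin{lemma}\label{l:EL}
Let $\Gamma\in U\setminus\{0\}$ and $\nu>0$. Suppose that $\cK-\nu^2\cL$ is stationary at $\Gamma$ under the deformations $\mathrm{id}+tV$, for all smooth vector fields $V$ with compact support in $\{y>-d\}$. Then $(\Gamma,\phi)$, where $\nabla\phi=\nu\nabla^\perp\psi_\Gamma$, is a solitary wave with speed $\nu$.
\end{lemma}

\begin{proof}
The deformed profiles lie in $U$ for small $t$. The function $\psi-y$, where $\psi=\psi_\Gamma$, is harmonic and vanishes on the $C^{1,1/2}$ curve $\Gamma$. It is therefore locally of class $C^{1,1/2}$ up to $\Gamma$ \cite[\S8.11]{GT}. Pulling the Dirichlet problem back to $\Omega$, we find that $\cL$ is differentiable in $t$, with derivative
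\[
\int_\Omega\big(\nabla\psi\cdot\nabla V_2+\tfrac12|\nabla\psi|^2\operatorname{div}V-\nabla\psi\cdot DV\,\nabla\psi\big)
=\frac12\int_\Gamma\big(1-|\nabla(\psi-y)|^2\big)V\cdot n\dd s .
\]
Writing $h=y+\frac12\nu^2(|\nabla(\psi-y)|^2-1)$ and $v=V\circ z$, we obtain
\[
\int_\R\big(z_{ss}\cdot v_{ss}-\tfrac32\theta_s^2\,z_s\cdot v_s+h\,n\cdot v\big)\dd s=0 .
\]
Since $\Gamma$ is locally the graph of an $H^2$ function, this equation extends to all compactly supported $v\in H^2$. Thus $(z_{sss}+\frac32\theta_s^2z_s)_s=-hn$ in the sense of distributions. As $h$ is continuous, it follows successively that $z_{sss}\in L^1_{\mathrm{loc}}$ and that $z$ is of class $C^2$, $C^3$ and $C^4$. Schauder theory then shows by induction that $\Gamma$ and $\psi$ are smooth.

The normal component of the equation reads $\theta_{sss}+\frac12\theta_s^3+h=0$. Because $\nabla(\phi+\nu x)=\nu\nabla^\perp(\psi-y)$, this is \eqref{e4}, and \eqref{e1}--\eqref{e3} also hold.
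\end{proof}

\subsection{Minimising sequences}

\begin{proposition}\label{p:c}
\leavevmode
\begin{enumerate}
\item The number $c_\mu$ is a non-decreasing, concave function of $\mu^2$. In particular it is continuous.
\item If $2\nu_0\mu<E_d$, there are profiles in $U$ with amplitude tending to zero and $\cJ_\mu\to2\nu_0\mu$, so that $c_\mu\le2\nu_0\mu$. Moreover $c_\mu/\mu\to2\nu_0$ as $\mu\downarrow0$.
\item If $c_{\mu_1}+c_{\mu_2}<E_d$, then $c_{\mu_1+\mu_2}\le c_{\mu_1}+c_{\mu_2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $c_\mu$ is an infimum of increasing affine functions of $\mu^2$.

(ii) Take $y_m(s)=m^{-1/2}\chi(s/m)\cos k_0s$, where $\chi\in C_0^\infty(\R)$ is normalised so that $\cK\to\nu_0\mu$. These profiles lie in $U$ by Lemma~\ref{l:graph}, and $\nu_0\cL\to\mu$ by Lemma~\ref{l:L}(iii). For small $\mu$, any profile with $\cJ_\mu\le3\nu_0\mu$ has $\|\theta\|_\infty+\|y\|_\infty\lesssim\mu^{1/2}$, so the limit also follows from Lemma~\ref{l:L}(iii).

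(iii) Take profiles $\Gamma_1$, $\Gamma_2$ which almost attain $c_{\mu_1}$, $c_{\mu_2}$. By cutting off $y$ we may assume that they are flat outside bounded sets. Join them by a long flat segment. The new profile has $\cK=\cK_1+\cK_2<E_d$. The function $t\mapsto\Pi(\min\{t,4\sqrt2\})$ is concave and vanishes at zero, so it is sub-additive, and
\[
\Pi(\min\{\Delta_1+\Delta_2,4\sqrt2\})\le\cK_1+\cK_2<\Pi(4\sqrt2).
\]
The new profile thus belongs to $U$. It remains to use Lemma~\ref{l:L}(iv) and the inequality $(\mu_1+\mu_2)^2/(\cL_1+\cL_2)\le\mu_1^2/\cL_1+\mu_2^2/\cL_2$.
\end{proof}

\begin{theorem}\label{t:cc}
Let $\mu\in M$, and let $\{\Gamma_m\}$ be a minimising sequence for $\cJ_\mu$ over $U\setminus\{0\}$. Up to subsequences and translations, it converges locally uniformly to a minimiser $\Gamma$ of $\cJ_{\mu'}$ for some $\mu'\in(0,\mu]$. If in addition
\begin{equation}\label{e:ssa}
c_\mu<c_t+c_{\mu-t}\qquad\text{for all }t\in(0,\mu),
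\end{equation}
then $\mu'=\mu$ and $\|\theta_m-\theta\|_1+\|y_m-y\|_0\to0$.
\end{theorem}

\begin{proof}
Since $c_\mu<E_d$, the sequence eventually lies in some $U_E$. Since $c_\mu<2\nu_0\mu$, Lemma~\ref{l:L}(iii) shows that $\|\theta_m\|_\infty+\|y_m\|_\infty\not\to0$. Apply Proposition~\ref{p:split}. We may assume that $\cL(\Gamma_m)$ has a limit $L$, and we put $\mu'=\mu\cL(\Gamma)/L\in(0,\mu]$. If $\mu'<\mu$, then
\[
\frac{\mu^2}{L}=\frac{\mu'^2}{\cL(\Gamma)}+\frac{(\mu-\mu')^2}{\lim\cL(\Gamma_m')} .
\]
In either case we obtain, with $c_0=0$,
\[
c_\mu\ge\cJ_{\mu'}(\Gamma)+c_{\mu-\mu'}\ge c_{\mu'}+c_{\mu-\mu'} .
\]
By Proposition~\ref{p:c}(iii) equality holds throughout, so that $\Gamma$ minimises $\cJ_{\mu'}$.

Under hypothesis \eqref{e:ssa} we must have $\mu'=\mu$. Hence $\cL(\Gamma_m)\to\cL(\Gamma)$ and $\cK(\Gamma_m)\to\cK(\Gamma)$. By \eqref{e:id1} the weak convergence of $p_m$ and $\rho_m^{1/2}S_m$ in $L^2(\R)$ is then strong. Since $|\theta_m|\lesssim\rho_m^{1/2}|S_m|$, we find that $\theta_m\to\theta$ in $L^2(\R)$. Identity \eqref{e:id0} now shows that $\theta_{ms}$ and $y_mC_m$ converge strongly, and hence so does $y_m$.
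\end{proof}

\section{Strict sub-additivity}

It remains to show that $M$ is non-empty and to find values of $\mu$ which satisfy \eqref{e:ssa}. For the first task we need a profile with $\cK<\nu_0^2\cL$ and sufficiently small energy. We use a small wave packet for $d\le233$ and an explicit profile of finite amplitude for $d\ge10$.

\subsection{Waves of small amplitude}

Let $\eta\in H^2(\R)$ and $Q(\eta)=\frac12\int g|\hat\eta|^2\dd k$. As in \cite{GHW,GW}, write $\eta=\eta_1+\eta_2$, where $\hat\eta_1$ is the restriction of $\hat\eta$ to $\{||k|-k_0|<\frac14k_0\}$. Thus $\eta_1=\re(A\e^{\ii k_0x})$ with $\hat A$ supported in $[-\frac14k_0,\frac14k_0]$. Define
\[
X=\int\eta_1^4\dd x=\frac38\int|A|^4\dd x,\qquad
N=\tfrac12\nu_0^2\big(\alpha_0|A|^2+\alpha_2\re(A^2\e^{2\ii k_0x})\big).
\]
The support of $\hat N$ is disjoint from that of $\hat\eta_1$, and $g$ is bounded away from zero on it.

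\begin{lemma}\label{l:exp}
As $\|\eta\|_2\to0$, the graph of $\eta$ satisfies
\[
\cK-\nu_0^2\cL=Q\big(\eta+g(D)^{-1}N\big)+\Lambda X+o\big(Q(\eta)+X\big).
\]
\end{lemma}

\begin{proof}
Write $F=f(D)$ and $Q=Q(\eta)$. We have $2\cL=\langle\eta,T(\eta)\eta\rangle$, where $T(\eta)$ is the Dirichlet--Neumann operator with zero Dirichlet data on the bottom. Flattening $\Omega$ shows that $T(\eta)$, as a bounded form on $H^1(\R)$, depends analytically upon $\eta$ near the origin of $W^{1,\infty}(\R)$. The recursion of Craig and Sulem \cite{CS} gives its first Taylor terms as
\[
F,\qquad D\eta D-F\eta F,\qquad F\eta F\eta F-\tfrac12(D^2\eta^2F+F\eta^2D^2).
\]
Consequently
\begin{equation}\label{e:tay}
\cK-\nu_0^2\cL=Q-\nu_0^2\cL_3(\eta)-\frac54\int(\eta_x\eta_{xx})^2-\nu_0^2\cL_4(\eta)+O(\|\eta\|_{W^{1,\infty}}^3\|\eta\|_2^2),
\end{equation}
where
\[
\cL_3=\frac12\int\eta\big(\eta_x^2-(F\eta)^2\big),\qquad \cL_4=\frac12\int(\eta F\eta)\big(\eta\eta_{xx}+F(\eta F\eta)\big).
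\]
By \eqref{e:g} we have $\|A_x\|_0^2+\|\eta_2\|_2^2\lesssim Q$. Hence
\[
\|A\|_\infty^3\lesssim\int|A|^2|A_x|\lesssim Q+X,\qquad \|\eta\|_{W^{1,\infty}}\lesssim\|A\|_\infty+Q^{1/2},
\]
and the remainder in \eqref{e:tay} is $o(Q+X)$.

Since $f$ is Lipschitz continuous, each of the multipliers $m(D)=1,\partial_x,F$ satisfies $m(D)\eta=\re(m(k_0)A\e^{\ii k_0x})+O(Q^{1/2})$ in $H^1$. The same is true of $\partial_x^2$ in $L^2$. Furthermore $\|AA_x\|_0=o(Q^{1/2})$. We may therefore replace every multiplier by its value at the appropriate multiple of $k_0$ in the quadratic expressions $\eta_x\eta_{xx}$, $\eta\eta_{xx}$, $\eta F\eta$ and $F(\eta F\eta)$. The resulting principal parts are $O(X^{1/2})$ and the errors are $o(Q^{1/2})$ in $L^2$; for example
\[
F(\eta F\eta)=\tfrac12f_1\big(f_0|A|^2+f_2\re(A^2\e^{2\ii k_0x})\big)+o(Q^{1/2}).
\]
The quartic terms in \eqref{e:tay} thus add up to $A_4X+o(Q+X)$.

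As for the cubic term, $\cL_3(\eta_1)=0$, and the terms containing $\eta_2$ at least twice are $O(\|\eta\|_2Q)$. The remaining term is $-\nu_0^2\langle\cL_3'(\eta_1),\eta_2\rangle$, where
\[
-\nu_0^2\cL_3'(\eta_1)=\nu_0^2\big(\tfrac12\eta_{1x}^2+\eta_1\eta_{1xx}+\tfrac12(F\eta_1)^2+F(\eta_1F\eta_1)\big)=N+o(Q^{1/2}).
\]
It follows that $\cK-\nu_0^2\cL=Q+\langle N,\eta\rangle+A_4X+o(Q+X)$. Now complete the square, noting that $\langle N,g(D)^{-1}N\rangle=-A_3X+o(Q+X)$ because $1/g$ is Lipschitz continuous on the support of $\hat N$.
\end{proof}

\begin{lemma}\label{l:sign}
One has $\Lambda<0$ for $d\le233$ and $\Lambda>0$ for $234\le d\le\infty$.
\end{lemma}

\begin{proof}
For $d=\infty$ direct substitution gives $\Lambda=k_0^2/396$. For $d<\infty$ put $\varkappa=k_0d$, $a=\varkappa\coth\varkappa>1$ and $b=\varkappa^2/\sinh^2\varkappa<1$. Then $df_1=a$, $df_2=2a-b/a$ and $d^2k_0^2=a^2-b$. The equations $g(k_0)=g'(k_0)=0$ become
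\[
\nu_0^2=\frac{4d}{3a+b},\qquad k_0^4=\frac{a-b}{3a+b},
\]
and therefore
\begin{align*}
d^2(3a+b)\Lambda={}&\tfrac23a^3-\tfrac43a^2-\tfrac43ab-\tfrac5{12}(a^2-b)(a-b)\\
&-\frac{8(a^2+b/2)^2}{3(11a-15b+4b/a)}-\frac{16(a+b/2)^2}{3(3a+b-4)} .
\end{align*}
The two denominators are positive multiples of $g(2k_0)$ and $g(0)$. The first fraction is at least $\frac8{33}a^3$, so the right-hand side is less than $a^2(a-121)/132$. Thus $\Lambda<0$ if $a\le121$.

If $a>121$, then $a^2b<10^{-90}$. The right-hand side then differs by less than $10^{-80}$ from its value at $b=0$, which is
\[
\frac{a^3(3a-532)}{132(3a-4)},
\]
and $a$ differs by less than $10^{-80}$ from $3^{-1/4}d$. The assertion follows because $\frac{532}3\,3^{1/4}=233.38\ldots$, and because the bound $\nu_0^2\le4\cdot3^{-3/4}$ forces $a>121$ when $d\ge234$.
\end{proof}

\begin{corollary}\label{c:small}
If $d\le233$, then $M$ contains arbitrarily small numbers. If $234\le d\le\infty$, then $c_\mu=2\nu_0\mu$ and $D_\mu=\emptyset$ for all sufficiently small $\mu$.
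\end{corollary}

\begin{proof}
Suppose that $\Lambda<0$. Take $A(x)=\varepsilon A_0(\varepsilon x)$ with $\hat A_0\in C_0^\infty(\R)$, and $\eta=\eta_1-g(D)^{-1}N$. Lemma~\ref{l:exp} and \eqref{e:g} give
\[
\cK-\nu_0^2\cL\le\varepsilon^3\Big(K\|A_0'\|_0^2+\tfrac38\Lambda\int|A_0|^4+o(1)\Big)
\]
with a constant $K$ independent of $A_0$. If $A_0$ is a large multiple of a fixed function, the right-hand side is negative for small $\varepsilon$. With $\mu=\nu_0\cL=O(\varepsilon)$ we then have $\cJ_\mu=\cK+\nu_0^2\cL<2\nu_0\mu$.

Suppose that $\Lambda>0$. Since $Q(\eta)\lesssim Q(\eta+g(D)^{-1}N)+X$, Lemma~\ref{l:exp} shows that $\cK>\nu_0^2\cL$ for all small $\eta\neq0$. For small $\mu$, a profile in $U\setminus\{0\}$ with $\cJ_\mu\le2\nu_0\mu$ would be such a graph, by Lemma~\ref{l:geom}. This is impossible because $\cJ_\mu\ge2\mu(\cK/\cL)^{1/2}$. The result now follows from Proposition~\ref{p:c}(ii).
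\end{proof}

\subsection{A test function of finite amplitude}

\begin{proposition}\label{p:test}
Let $10\le d\le\infty$. There is a graph $\Gamma^\star\in U$ with $\cK<3.03$ and $\cL>1.746$. Moreover $\nu_0^2>1.75$, so that $\cK(\Gamma^\star)<\nu_0^2\cL(\Gamma^\star)$ and $2.3\in M$.
\end{proposition}

\begin{proof}
We use a conformal map whose derivative is the reciprocal of the fourth power of a polynomial, because the bending energy is then a finite sum. Let
\[
W(u)=\sum_{j=0}^3w_ju^j=1+0.07u+0.12u^2+0.03u^3,\qquad W(u)^{-4}=\sum_{n\ge0}a_nu^n,
\]
and set $Y_n=a_n/n$ for $n\ge1$ and $Y_0=-\sum_{n\ge1}(-1)^nY_n$. On the half-strip $\Sigma=\{|\re\zeta|<\pi,\ \im\zeta<0\}$ define
\[
Z(\zeta)=\zeta+\ii\sum_{n\ge0}Y_n\e^{-\ii n\zeta},\qquad\text{so that}\quad Z'(\zeta)=W(\e^{-\ii\zeta})^{-4}.
\]
Since $|W-1|\le0.22$ on the closed unit disc, we have $\re Z'>0$. Hence $Z$ is injective and maps $\Sigma$ onto the part of $\{|x|<\pi\}$ below the graph
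\[
x=\xi+\sum_{n\ge1}Y_n\sin n\xi,\qquad y=Y_0+\sum_{n\ge1}Y_n\cos n\xi,\qquad|\xi|\le\pi .
\]
Both $y$ and $\theta$ vanish at $\xi=\pm\pi$. Extending by zero therefore gives the graph $\Gamma_0$ of a function in $H^2(\R)$. Let $\Gamma^\star$ be its dilation by the factor $\frac52$.

\emph{Bending energy.} On $\Gamma_0$ we have $\theta=-4\arg W$ and $\mathrm ds=|W|^{-4}\dd\xi$. Hence
\[
\cB(\Gamma_0)=8\int_{-\pi}^\pi\big(\im(\overline W\,\partial_\xi W)\big)^2\dd\xi=8\pi(2b_0^2+b_1^2+b_2^2+b_3^2),
\]
where $b_0=\sum_jjw_j^2$ and $b_m=\sum_j(2j+m)w_jw_{j+m}$ for $m\ge1$. These four numbers are $0.0364$, $0.1132$, $0.2484$ and $0.09$, so that $\cB(\Gamma_0)<2.143$.

\emph{Gravitational energy.} Put $\ell=\sum_{n\ge1}nY_n^2$ and $P_n=\sum_{j=1}^{n-1}Y_jY_{n-j}$. Multiplying out the Fourier series in $\frac12\int y^2x_\xi\dd\xi$ gives
\begin{equation}\label{e:G}
\frac{\cG(\Gamma_0)}\pi=\Big(Y_0+\frac\ell2\Big)^2-\frac{\ell^2}4+\frac12\sum_{n\ge1}Y_n^2+\frac12\sum_{n\ge2}a_nP_n .
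\end{equation}
The identity $W\,(W^{-4})'=-4W'\,W^{-4}$ yields the recursion
\[
na_n=-\sum_{j=1}^3(n+3j)w_ja_{n-j},\qquad a_0=1,\quad a_{-1}=a_{-2}=0,
\]
from which we obtain the following values, rounded to six decimal places.
\[
\begin{array}{c|rrr}
n&a_n&Y_n&P_n\\\hline
1&-0.280000&-0.280000&0.000000\\
2&-0.431000&-0.215500&0.078400\\
3&0.041140&0.013713&0.120680\\
4&0.151560&0.037890&0.038761\\
5&0.008368&0.001674&-0.027129\\
6&-0.040339&-0.006723&-0.017080\\
7&-0.008224&-0.001175&0.004083\\
8&0.008729&0.001091&0.005037
\end{array}
\]
For $n\ge9$ the recursion gives $|a_n|\le0.0934|a_{n-1}|+0.2|a_{n-2}|+0.06|a_{n-3}|$. The finite number $\tau=\sum_{n\ge9}|a_n|$ therefore satisfies
\[
\tau\le0.3534(\tau+|a_8|)+0.26|a_7|+0.06|a_6|,
\]
so that $\tau<0.012$. It follows that $\sum_{n\ge9}|Y_n|<0.00134$, and that $|P_n|\le0.56\sum_{j\ge5}|Y_j|<0.0068$ for $n\ge9$. Adding these tails to the tabulated terms, we find that
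\begin{gather*}
0.17789<\ell<0.17792,\qquad|Y_0+\tfrac12\ell|<0.008,\\
\sum_{n\ge1}Y_n^2<0.12652,\qquad\sum_{n\ge2}a_nP_n<-0.02239 .
\end{gather*}
By \eqref{e:G} we have $\cG(\Gamma_0)<0.04422\pi<0.139$, and hence
\[
\cK(\Gamma^\star)<\tfrac25\cdot2.143+(\tfrac52)^3\cdot0.139<3.03 .
\]
Lemma~\ref{l:graph} shows that $\Gamma^\star\in U$.

\emph{Kinetic energy.} Extend $\psi_{\Gamma^\star}$ by zero below the bottom and compose it with $\frac52Z$. The result is a function on $\Sigma$ whose Dirichlet integral is at most $2\cL(\Gamma^\star)$ and whose trace on the top is $\frac52\sum_{n\ge0}Y_n\cos n\xi$. Its $n$th cosine coefficient $v_n$, regarded as a function of $\im\zeta$, contributes at least $\pi\int(v_n'^2+n^2v_n^2)\ge\pi nv_n(0)^2$ to this integral. Therefore
\[
\cL(\Gamma^\star)\ge\frac\pi2\Big(\frac52\Big)^2\ell>1.746 .
\]

Finally, $(1+k^4)\tanh(dk)/k$ is at least $4\cdot3^{-3/4}\tanh5>1.75$ for $k\ge\frac12$, and at least $2\tanh5$ for $0<k\le\frac12$. Thus $\nu_0^2>1.75$. For $\mu=2.3$ we have $\cJ_\mu(\Gamma^\star)<6.07<2\nu_0\mu$, while $E_d=7.4$.
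\end{proof}

\subsection{Proofs of the theorems}

By Proposition~\ref{p:c}(i) the left derivative $c'_{\mu-}$ exists for every $\mu>0$. Define
\[
O=\{\mu\in M:\ \text{\eqref{e:ssa} holds and }c'_{\mu-}<2\nu_0\}.
\]
To find points of $O$ we take the first minimiser of $c_\mu/\mu$, a device used for instance by Bellazzini and Siciliano \cite{BS}.

\begin{lemma}\label{l:O}
The set $M$ is a non-empty open interval $(\mu_*,\mu^*)$ with $\mu^*\ge E_d/(2\nu_0)$. The set $O$ is open, and $\inf O=\mu_*$.
\end{lemma}

\begin{proof}
The set $M$ is open by continuity. It is non-empty for every $d$ by Corollary~\ref{c:small} and Proposition~\ref{p:test}. Let $\mu_1\in M$, and suppose that $\mu>\mu_1$ and $c_\mu<E_d$. If $2\nu_0\mu\ge E_d$, then $\mu\in M$ by definition. Otherwise Proposition~\ref{p:c} gives $c_\mu\le c_{\mu_1}+c_{\mu-\mu_1}<2\nu_0\mu$, and again $\mu\in M$. Hence $M$ is an interval with $\mu^*=\sup\{\mu:c_\mu<E_d\}\ge E_d/(2\nu_0)$.

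As $\mu\downarrow0$ we have $c_\mu/\mu\to2\nu_0>c_{\mu_1}/\mu_1$. There is therefore a smallest point $\mu_0$ at which $c_\mu/\mu$ attains its minimum over $(0,\mu_1]$. Then $\mu_0\in M$ and
\[
c_t>t\,c_{\mu_0}/\mu_0,\qquad0<t<\mu_0 .
\]
This inequality implies \eqref{e:ssa} at $\mu_0$, and also $c'_{\mu_0-}\le c_{\mu_0}/\mu_0<2\nu_0$. Thus $\mu_0\in O$. Since $\mu_1\in M$ was arbitrary, $\inf O=\mu_*$.

Now let $\mu_0$ be any point of $O$. By concavity in $\mu^2$ there are $\nu_1<\nu_0$ and a small $\delta>0$ such that $c_\mu$ has Lipschitz constant $2\nu_1$ on $[\mu_0-2\delta,\mu_0+2\delta]$. By Proposition~\ref{p:c}(ii) we may assume that $c_t>2\nu_1t$ for $0<t\le\delta$. For such $t$ and $|\mu-\mu_0|<\delta$ we obtain
\[
c_\mu\le c_{\mu-t}+2\nu_1t<c_{\mu-t}+c_t .
\]
For $\delta\le t\le\frac12\mu$ the inequality in \eqref{e:ssa} persists for $\mu$ near $\mu_0$ by compactness and continuity. Hence $O$ is open.
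\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:red}, the profiles of a minimising sequence of states form a minimising sequence for $\cJ_\mu$, and $\nabla\phi_m-(\mu/\cL(\Gamma_m))\nabla^\perp\psi_{\Gamma_m}\to0$ in $L^2$. Statement (ii) therefore follows from Theorem~\ref{t:cc} and Lemma~\ref{l:L}(ii).

At a minimiser $\Gamma$ of $\cJ_\mu$ the functional $\cK-\nu^2\cL$ is stationary, where $\nu=\mu/\cL(\Gamma)$. By Lemma~\ref{l:EL} every element of $D_\mu$ is thus a solitary wave, and (iii) also follows from Theorem~\ref{t:cc}. Since $c_t\le\cJ_t(\Gamma)$ with equality at $t=\mu$, we have $2\nu\le c'_{\mu-}$, which is less than $2\nu_0$ for $\mu\in O$. A state with energy less than $c_\mu$ whose profile is a graph has $\cK<E_d$. Its profile lies in $U$ by Lemma~\ref{l:graph}, so its impulse cannot be $2\mu$. This proves (i).

If $0<\mu\le\mu_*$, then $c_\mu<E_d$ and $\mu\notin M$, so that $2\nu_0\mu\le c_\mu<E_d$. Proposition~\ref{p:c}(ii) now gives (iv).
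\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thr}]
Combine Corollary~\ref{c:small}, Proposition~\ref{p:test} and Lemma~\ref{l:O}, noting that $\nu_0^2\le4\cdot3^{-3/4}$ and hence $7.4/(2\nu_0)>2.79$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
If $d\le233$, choose $\mu\in O$ with $2\nu_0\mu<3.05$. The minimisers are then graphs by Lemma~\ref{l:geom}(i).

Suppose that $d>233$. Let $\Xi$ be a smooth convex function on $[0,3.05)$ with $\Xi(t)=t$ for $t\le3.04$ and $\Xi(t)\to\infty$ as $t\uparrow3.05$. Note that $\Xi'\ge1$ and that $\Xi$ is super-additive. Define
\[
\beta=\sup\{\cL(\Gamma)/\Xi(\cK(\Gamma)):\ \Gamma\in U\setminus\{0\},\ \cK(\Gamma)<3.05\}.
\]
Lemma~\ref{l:L}(i) and Proposition~\ref{p:test} show that $\nu_0^{-2}<\beta<\infty$. A maximising sequence $\{\Gamma_m\}$ lies in $U_E$ for some $E<3.05$. By Lemma~\ref{l:L}(iii) it satisfies the hypothesis of Proposition~\ref{p:split}, so that
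\begin{align*}
\cL(\Gamma)&=\cL(\Gamma_m)-\cL(\Gamma_m')+o(1)\\
&\ge\beta\big(\Xi(\cK(\Gamma_m))-\Xi(\cK(\Gamma_m'))\big)+o(1)\ge\beta\,\Xi(\cK(\Gamma))+o(1).
\end{align*}
The limit $\Gamma$ is thus a maximiser, and it is a graph by Lemma~\ref{l:geom}(i). Lemma~\ref{l:EL} applies with $\nu^{-2}=\beta\,\Xi'(\cK(\Gamma))>\nu_0^{-2}$.
\end{proof}

\begin{remark}
For $d\le233$ and small $\mu$, Lemmata~\ref{l:geom} and~\ref{l:graph} show that our minimisation problem coincides with that of \cite{GHW}. The strict sub-homogeneity proved there implies that $O$ then contains a whole interval $(0,\mu_0)$.
\end{remark}

\end{document}
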